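\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\def\cF{{\cal F}}
\def\cE{{\cal E}}
\def\cL{{\cal L}}
\def\cO{{\cal O}}
\def\one{{\bf 1}}
\def\endpf{\hfill$\Box$\medskip}

\begin{document}
\title{\bf Unboundedness and Optimal Localization of Strong Martingales
of the Brownian Sheet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A continuous one-parameter martingale can be made bounded by stopping. We
determine what remains of this principle for the Brownian sheet $W$ with
$N\ge2$ parameters. No nonzero square integrable strong martingale is
bounded, even from one side. The $L^p$ norms of its positive and negative
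parts grow faster than $\sqrt{\log p}$ if $N=2$, and faster than $p^\gamma$,
$\gamma=(N-2)/(2N-2)$, if $N\ge3$. Both exponents are optimal. For the sheet
stopped at a stopping domain $D$, the slowest possible growth of $\|W(D)\|_p$
is found up to constants: it is $\log p$ if $N=2$, and
$p^\gamma(\log p)^{1/(2N-2)}$ if $N\ge3$. Every strong martingale with a
bounded integrand can be localized at this rate. It follows that no
nondegenerate bounded law has a Skorokhod embedding in the sheet, and that a
hyperbolic stochastic equation cannot be confined to a half-line by its
diffusion coefficient.
\end{abstract}

\noindent{\bf Mathematics Subject Classification}. Primary 60G48, 60G60;
Secondary 60G40, 60H05, 60H15.

\bigskip
\noindent{\bf Key Words}. Brownian sheet, strong martingales, stopping
domains, localization, exponential integrability, divergence equation.

\section{Preliminaries}

Fix $N\ge2$, and put $T:=[0,1]^N$ and $\one:=(1,\dots,1)$. We write $y\le z$
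(respectively $y<z$) if the inequality holds in every coordinate. Set
$$R_z:=\{y\in T:y\le z\},\qquad \sigma(z):=z_1+\dots+z_N.$$
Let $W$ be a Gaussian white noise on $T$, defined on a complete probability
space $(\Omega,\cF,P)$ with $\cF$ generated by $W$. The Brownian sheet is the
process $W(R_z)$, and $\cF_z$ is the completed $\sigma$-field generated by
the noise in $R_z$. The norms of $L^p(\Omega)$ and $L^2(T)$ are denoted by
$\|\cdot\|_p$ and $|\cdot|_2$, and $|A|$ is the Lebesgue measure of $A$. The
constant $C$ depends only on $N$ and may change from line to line.

Let $\cL^2$ be the Hilbert space of measurable processes $\varphi$ such that
$\varphi(z)$ is $\cF_z$-measurable and $E\int_T\varphi^2dz<\infty$. The {\it
simple} processes are the linear combinations of processes $\xi1_{(a,b]}$ with
$\xi$ bounded and $\cF_a$-measurable. They are dense in $\cL^2$, and the
formula $\int\xi1_{(a,b]}\,dW=\xi W((a,b])$ extends to an isometry from
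$\cL^2$ into $L^2(\Omega)$. See Wong and Zakai~\cite{WZ1} and Cairoli and
Walsh~\cite{CW1}.

\begin{definition}
A {\bf strong martingale} is a process $M_z=\int_{R_z}\varphi\,dW$ with
$\varphi\in\cL^2$. Since $M_z=E[M_{\one}|\cF_z]$, we identify it with its
terminal value $M:=M_{\one}$.
\end{definition}

For $N=2$ these are the square integrable strong martingales of the filtration
$(\cF_z)$, in the sense of \cite{CW1}, which vanish on the axes.

\begin{definition}
A set $A\subset T$ is a {\bf lower set} if $R_z\subset A$ whenever $z\in A$.
A {\bf stopping domain} is a random closed lower set $D$ such that $1_D$ is a
measurable process and $\{z\in D\}\in\cF_z$ for all $z$. We write
$W(D):=\int1_D\,dW$. An increasing family $(D^\lambda)$ of stopping domains is
{\bf localizing} if $P(D^\lambda=T)\to1$ as $\lambda\to\infty$.
\end{definition}

Every finite set $I\subset T$ defines a closed lower set
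$$D[I]:=\{z\in T:\hbox{ there is no }x\in I\hbox{ with }x<z\}.$$
For any lower set $A$ and $\delta\in(0,1]$, we have
\begin{equation}\label{layer}
|\{z\in A:z+\delta\one\notin A\}|\le N\delta .
\end{equation}
Indeed, $\{z\in T:z+\delta\one\in A\}$ is a subset of $A$ and a translate of
$A\cap[\delta,1]^N$.

For $\varphi\in\cL^2$, the process $t\mapsto\int1_{\{z_1\le t\}}\varphi\,dW$
is a continuous one-parameter martingale with bracket
$\int1_{\{z_1\le t\}}\varphi^2dz$. In particular, two stochastic integrals
agree a.s.\ on the event where their integrands agree a.e. If a stopping
domain takes countably many values, an integral over it may therefore be
computed separately on each of the events $\{D=A\}$.

Given $\chi\in\cL^2$ with $|\chi|\le1$, we write for deterministic $f$ and $A$
\begin{equation}\label{defm}
m(f):=\int_T f\chi\,dW,\qquad m(A):=m(1_A).
\end{equation}
The next three lemmas are standard in nature. We prove them in the form in
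which they will be used.

\begin{lemma}\label{subg}
If $|f|_2^2\le v$, then for $t\in\mathbb R$ and $u>0$,
$$Ee^{tm(f)}\le e^{t^2v/2},\qquad P(m(f)>u)\le e^{-u^2/(2v)},\qquad
Ee^{m(f)^2/(4v)}\le\sqrt2 .$$
\end{lemma}

{\bf Proof.} The variable $m(f)$ is the terminal value of a continuous
martingale whose bracket is at most $v$. This gives the first two
inequalities. For the third, take $t=g/\sqrt{2v}$ in the first one and
integrate in $g$ against the standard normal law. \endpf

\begin{lemma}\label{index}
Let $(f_i)$ be a countable family with $|f_i|_2^2\le v$, and let $w_i\ge0$
satisfy $\sum_ie^{-w_i}\le e$. Put $Y_i:=m(f_i)$. Then for any random index
$\iota$ and $p\ge2$,
$$\|Y_\iota\|_p\le C\sqrt v\,\big(\|w_\iota\|_p+p\big)^{1/2}.$$
\end{lemma}

{\bf Proof.} Set $\Xi:=\sum_i\exp(Y_i^2/(4v)-w_i)$. By Lemma~\ref{subg},
$E\Xi\le4$. Hence $P(\log\Xi>u)\le4e^{-u}$ and $\|\log^+\Xi\|_p\le Cp$. It
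remains to note that $Y_\iota^2\le4v(w_\iota+\log^+\Xi)$. \endpf

For $f\in L^2(T)$, put $\cE(f):=\exp(W(f)-\frac12|f|_2^2)$. If $\xi\in L^2$
depends only on the noise in a set $A$, then by independence
\begin{equation}\label{restr}
E[\xi\,\cE(f)]=E[\xi\,\cE(f1_A)].
\end{equation}

\begin{lemma}\label{shift} (Cameron--Martin formula)
Let $M=\int\varphi\,dW$ with $\varphi\in\cL^2$. If $p\ge2$ and $|f|_2^2\le p$,
then
$$\int_Tf(z)\,E\big[\varphi(z)\,\cE(f1_{R_z})\big]\,dz=E[M\cE(f)]
\le e\,\|M^+\|_p .$$
\end{lemma}

{\bf Proof.} Let $\varphi=\xi1_B$ with $B=(a,b]$. The noises in $R_a$, in $B$
and in the rest of $T$ are independent, so both sides of the equality are
$E[\xi\cE(f1_{R_a})]\int_Bf$. The general case follows by linearity and
continuity. The inequality is H\"older's, because
$\|\cE(f)\|_{p/(p-1)}=\exp\big(|f|_2^2/(2p-2)\big)\le e$. \endpf

Throughout, $\gamma:=(N-2)/(2N-2)$, and
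$$\Phi_N(p):=\begin{cases}\sqrt{\log p},&N=2,\\ p^\gamma,&N\ge3,\end{cases}
\qquad
\Lambda_N(p):=\begin{cases}\log p,&N=2,\\
p^\gamma(\log p)^{1/(2N-2)},&N\ge3.\end{cases}$$

\vspace{0.6cm}
Much of the one-parameter stochastic calculus rests on the reduction to
bounded martingales by stopping. After the calculus in the plane had been set
up in \cite{WZ1,CW1}, substitutes for stopping times were introduced by Wong
and Zakai~\cite{WZ2} and by Cairoli and Walsh~\cite{CW3}, who made stopping
domains the basis of a theory of localization. Their use for changing time was
studied by Cairoli and Walsh~\cite{CW2} and by Nualart and Sanz~\cite{NS}.
Imkeller~\cite{Imk} constructed a strong martingale which no such time change
turns into a Brownian sheet.

The obstacle to localization is that the decision to stop at $z$ uses only the
noise in $R_z$, whereas $W(D)$ collects the noise along a whole surface of
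mutually incomparable points. Two questions arise. Is there any nonzero
bounded strong martingale? How much integrability can be gained by stopping?

The closest earlier result that we know is the theorem of Dudley~\cite{Dud}
that planar white noise is a.s.\ unbounded on the class of lower sets. It
already implies that $W(D)$ is unbounded for every nontrivial stopping domain
in the plane (see Remark~\ref{dudley}), and we claim no novelty for this
special case. It gives no rate, it does not concern general integrands, and it
does not say whether stopping can improve on the Gaussian growth $\sqrt p$ of
the $L^p$ norms. We answer both questions for every $N$. We do not know of a
place where they are stated as formal conjectures, nor of earlier bounds of
the present kind.

Three ideas from other subjects enter the proofs. The lower bound for stopping
domains uses the second moment estimate of Kahane's multiplicative
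chaos~\cite{Kah}. The upper bounds in the plane use a solution operator for
the divergence equation whose kernel is supported in a cone, as in
Bogovski\u{\i}~\cite{Bog}. Bourgain and Brezis~\cite{BB} showed that a
nonlinear correction, made scale by scale, can remove a logarithmic divergence
in this equation. Our correction is a different one, since it has to be
adapted, and it removes only half of the logarithm.

Section~2 contains the lower bounds: Theorem~\ref{lowM} for strong
martingales, and Theorem~\ref{lowD} for stopping domains. Its last subsection
gives the consequences for embedding and for hyperbolic equations.

Section~3 shows that the rate $\Lambda_N$ is attained when $N\ge3$
(Theorem~\ref{upN}).

Section~4 treats the plane. There the rate $\log p$ is attained by stopping
(Theorem~\ref{up2}), and general integrands reach
$\sqrt{\log p\,\log\log p}$ (Theorem~\ref{upM}). The resulting critical
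exponents are collected in Theorem~\ref{crit}.

\section{The general case: lower bounds}

By Lemma~\ref{shift}, the integrand at $z$ feels a shift $f$ of the noise only
through $f1_{R_z}$. We use shifts concentrated just below a hyperplane
$\{\sigma=c\}$. They have a large integral, although each point below the
hyperplane sees only a small part of them.

Let $0<\eta\le1$. A {\it profile of width $\eta$} is a bounded Borel function
$\psi\ge0$ on $\mathbb R$ which vanishes off $(0,\eta]$. For all $c$ and all
$z\in T$,
\begin{equation}\label{prof1}
\int_T\psi(c-\sigma(y))^2dy\le\int\psi^2,\qquad
\int_0^{N+1}\psi(c-\sigma(z))\,dc=\int\psi .
\end{equation}
The first relation follows by integrating first in $y_1$. If
$t:=c-\sigma(z)\ge0$, then
\begin{equation}\label{prof2}
\int_{R_z}\psi(c-\sigma(y))^2dy
\le\int_0^\infty\psi(t+r)^2\frac{r^{N-1}}{(N-1)!}\,dr
\le\int\psi(r)^2r^{N-1}dr ,
\end{equation}
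and on $R_z$ the function $\psi(c-\sigma(\cdot))$ vanishes off the cube
$[z-\eta\one,z]$.

\subsection{Strong martingales}

\begin{theorem}\label{lowM}
For every nonzero strong martingale $M$,
$$\lim_{p\to\infty}\frac{\|M^+\|_p}{\Phi_N(p)}
=\lim_{p\to\infty}\frac{\|M^-\|_p}{\Phi_N(p)}=\infty .$$
In particular, $M$ is bounded neither from above nor from below.
\end{theorem}

{\bf Proof of Theorem~\ref{lowM}.} It suffices to treat $M^+$. Let
$M=\int\varphi\,dW$. The variables $\cE(g)$, with $g$ in a countable dense
subset of $L^2(T)$, are total in $L^2(\Omega)$. We can therefore fix $g$ such
that
$$G(z):=E[\varphi(z)\cE(g)]=E[\varphi(z)\cE(g1_{R_z})]$$
is not a.e.\ zero. Put $\kappa:=(2N+2)^{-1}\int_T|G|>0$. Fix an arbitrary
$A>0$, and put $L:=\exp\big((|g|_2+A)^2/2\big)$.

Step 1. Choice of the width. Let $\varphi_\eta(z)$ be the conditional
expectation of $\varphi(z)$ given the noise outside $[z-\eta\one,z]$, and let
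$$\varepsilon_\eta(z):=\|\varphi(z)-\varphi_\eta(z)\|_2\le\|\varphi(z)\|_2 .$$
As $\eta\downarrow0$, the conditioning $\sigma$-fields increase to $\cF$.
Hence $\varepsilon_\eta(z)\to0$ for a.e.\ $z$. By dominated convergence, we
can fix $\eta\in(0,1]$ such that
\begin{equation}\label{eta}
2L\int_T\varepsilon_\eta\le\frac12\int_T|G| .
\end{equation}

Step 2. Let $p\ge\max(2,4|g|_2^2)$, and let $\psi$ be a profile of width
$\eta$ with
\begin{equation}\label{adm}
\int\psi(r)^2r^{N-1}dr\le A^2,\qquad\int\psi^2\le\frac p4 .
\end{equation}
We show that
\begin{equation}\label{main}
e\,\|M^+\|_p\ge\kappa\int\psi-L\,|g|_2\|M\|_2 .
\end{equation}
For $c\in[0,N+1]$, set
$$h_c:={\rm sign}(G)\,\psi(c-\sigma),\qquad f_c:=g1_{\{\sigma<c\}}+h_c,\qquad
G_c(z):=E[\varphi(z)\cE(f_c1_{R_z})].$$
The function $f_c$ vanishes on $\{\sigma\ge c\}$, and $|f_c|_2^2\le p$ by
(\ref{prof1}). Let $\sigma(z)<c$. Then $f_c1_{R_z}=g1_{R_z}+h_c1_{R_z}$. By
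(\ref{prof2}), the last term has norm at most $A$ and is supported in
$[z-\eta\one,z]$. So both $\cE(f_c1_{R_z})$ and $\cE(g1_{R_z})$ have $L^2$
norm at most $L$. By (\ref{restr}), they have the same inner product with
$\varphi_\eta(z)$. Consequently,
$$|G_c(z)|\le L\|\varphi(z)\|_2,\qquad
|G_c(z)-G(z)|\le2L\varepsilon_\eta(z).$$
Lemma~\ref{shift} now gives
$$e\,\|M^+\|_p\ge\int_Tf_cG_c\ge
\int_T\psi(c-\sigma(z))\big(|G(z)|-2L\varepsilon_\eta(z)\big)dz
-L\,|g|_2\|M\|_2 .$$
Averaging over $c\in[0,N+1]$ and using (\ref{prof1}) and (\ref{eta}), we
obtain (\ref{main}).

Step 3. Choice of the profile. If $N=2$, take
$$\delta:=p^{-1/2},\qquad\ell:=\log(\eta/\delta),\qquad
\psi(r):=\frac{A}{r\sqrt\ell}\,1_{[\delta,\eta]}(r).$$
Then $\int\psi(r)^2r\,dr=A^2$ and $\int\psi^2\le A^2/(\ell\delta)$, so
(\ref{adm}) holds for large $p$. Since $\int\psi=A\sqrt\ell$,
$$\liminf_{p\to\infty}\frac{\|M^+\|_p}{\sqrt{\log p}}
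\ge\frac{\kappa A}{e\sqrt2}.$$
If $N\ge3$, define $\delta$ by $A^2\delta^{1-N}=p/4$, and take
$\psi:=A\delta^{-N/2}1_{(0,\delta]}$. For large $p$ we have $\delta\le\eta$,
and (\ref{adm}) holds. Since
$\int\psi=A\delta^{1-N/2}=A^{1/(N-1)}(p/4)^\gamma$,
$$\liminf_{p\to\infty}\frac{\|M^+\|_p}{p^\gamma}
\ge\frac{\kappa A^{1/(N-1)}}{4^\gamma e}.$$
In both cases $\kappa$ does not depend on $A$, and we let $A\to\infty$.
\endpf

\subsection{Stopping domains}

A stopping domain cannot leave out a point without leaving out everything
above it. This allows shifts whose visible part has an unbounded norm.

\begin{theorem}\label{lowD}
Let $D$ be a stopping domain with $P(|D|>0)>0$. Then, for both signs,
$$\liminf_{p\to\infty}\frac{\|W(D)^\pm\|_p}{\Lambda_N(p)}>0 .$$
\end{theorem}

{\bf Proof of Theorem~\ref{lowD}.} Replacing $W$ by $-W$ if necessary, we need
only treat the positive part. There is $a\in(0,1]$ such that
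$\Gamma:=\{a\one\in D\}$ has positive probability. Put $B:=[a/2,a]^N$. Let
$\psi$ be a profile of width $\eta\le a/2$ with $\int\psi^2\le p$. Set
$$h_c:=\psi(c-\sigma),\qquad e_x:=h_{\sigma(x)}1_{R_x},\qquad
Z:=\frac1{|B|}\int_B\cE(e_x)\,dx .$$
Apply Lemma~\ref{shift} to $h_c$, integrate over $c\in[0,N+1]$, and substitute
$c=\sigma(y)+t$. This gives
\begin{equation}\label{avg}
(N+1)\,e\,\|W(D)^+\|_p\ge\int\psi(t)\int_T
E\big[1_{\{y\in D\}}\cE(h_{\sigma(y)+t}1_{R_y})\big]\,dy\,dt .
\end{equation}
The integrand is nonnegative. For each $t\in(0,\eta]$, we keep only the points
$y=x-(t/N)\one$ with $x\in B$. For such a point,
$h_{\sigma(y)+t}1_{R_y}=e_x1_{R_y}$ and $\Gamma\subset\{y\in D\}\in\cF_y$. By
(\ref{restr}), the expectation in (\ref{avg}) equals
$E[1_{\{y\in D\}}\cE(e_x)]$, which is at least $E[1_\Gamma\cE(e_x)]$. Since
$EZ=1$, we obtain
\begin{equation}\label{chaos}
(N+1)\,e\,\|W(D)^+\|_p\ge|B|\,E[1_\Gamma Z]\int\psi
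\ge|B|\Big(P(\Gamma)-\sqrt{{\rm Var}\,Z}\Big)\int\psi .
\end{equation}
Here
$${\rm Var}\,Z=\frac1{|B|^2}\int_B\int_B
\big(\exp\langle e_x,e_{x'}\rangle-1\big)\,dx\,dx' .$$

(i) The case $N=2$. Take $\psi(r):=r^{-1}1_{[1/p,\eta]}(r)$, so that
$\int\psi^2\le p$ and $\int\psi=\log(\eta p)$. For $x\ne x'$, let $v$ be their
coordinatewise minimum, $\alpha:=\sigma(x-v)$ and $\alpha':=\sigma(x'-v)$.
Then $d:=\alpha+\alpha'$ is the $\ell^1$ distance between $x$ and $x'$, and
$$\langle e_x,e_{x'}\rangle\le\int_0^\eta\frac{r\,dr}{(r+\alpha)(r+\alpha')}
\le\int_0^\eta\frac{dr}{r+d/2}=\log\Big(1+\frac{2\eta}d\Big).$$
The function $1/d$ is locally integrable in the plane. Hence
${\rm Var}\,Z\le C\eta/a$, uniformly in $p$. Fix $\eta$ so small that
$C\eta/a\le P(\Gamma)^2/4$. Then (\ref{chaos}) gives the assertion.

(ii) The case $N\ge3$. Define $\delta\in(0,1)$ by
$\delta^{1-N}\log(1/\delta)=p$, and take
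$\psi:=(p/\delta)^{1/2}1_{(0,\delta]}$. For large $p$ we have $\delta\le a/2$.
By (\ref{prof2}), $|e_x|_2^2\le p\delta^{N-1}=\log(1/\delta)$. Moreover,
$\langle e_x,e_{x'}\rangle=0$ unless all coordinates of $x-x'$ are at most
$\delta$ in modulus. Thus
$${\rm Var}\,Z\le|B|^{-1}(2\delta)^N\delta^{-1}\longrightarrow0 .$$
Finally, $\log(1/\delta)\sim(\log p)/(N-1)$, so $\int\psi=\sqrt{p\delta}$ is
comparable to $\Lambda_N(p)$. We conclude by (\ref{chaos}). \endpf

\subsection{Comments on embedding and on hyperbolic equations}

\begin{corollary}
Let $\mu\ne\delta_0$ be a probability law carried by a half-line. Then there
is no stopping domain $D$ such that $W(D)$ has the law $\mu$. In particular, a
fair coin cannot be embedded in the Brownian sheet.
\end{corollary}

This is immediate from Theorem~\ref{lowM}. For $N=2$, the equation in the next
statement is the stochastic wave equation in characteristic coordinates.

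\begin{corollary}
Let $x\in\mathbb R$, let $b$ be a bounded measurable process, and let $\beta$
be a continuous function with $\beta(x)\ne0$. Assume that $X$ is continuous
and adapted, that $\beta(X)\in\cL^2$, and that
$$X_z=x+\int_{R_z}b(y)\,dy+\int_{R_z}\beta(X_y)\,dW(y),\qquad z\in T.$$
Then $P(X_z>u)>0$ and $P(X_z<-u)>0$ for all $z>0$ and all $u\in\mathbb R$.
\end{corollary}

{\bf Proof.} By continuity, $\beta(X)$ does not vanish near the origin. So
$\int1_{R_z}\beta(X)\,dW$ is a nonzero strong martingale, and it differs from
$X_z$ by a bounded variable. Apply Theorem~\ref{lowM}. \endpf

Thus the coefficients $\sqrt{x^+}$ and $\sqrt{(x(1-x))^+}$, which confine a
one-parameter diffusion to $[0,\infty)$ and to $[0,1]$, have no such effect on
solutions adapted to the sheet.

\begin{remark}\label{dudley}
Let $N=2$. For a deterministic lower set $A$, the conditional expectation of
$\int\varphi\,dW$ given the noise in $A$ is $\int_A\varphi\,dW$, as one checks
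on simple processes. A bound $|W(D)|\le u$ would therefore give $|W(A)|\le u$
on the event $\{z\in D\}$, for any countable family of lower sets
$A\subset R_z$. By \cite{Dud}, this event is null for every $z>0$.
\end{remark}

\section{The case of three or more parameters}

\begin{theorem}\label{upN}
Let $N\ge3$, and let $\chi\in\cL^2$ with $|\chi|\le1$. There are
$\lambda_0=\lambda_0(N)$ and a localizing family
$(D^\lambda)_{\lambda\ge\lambda_0}$ such that
$$\Big\|\int1_{D^\lambda}\chi\,dW\Big\|_p\le C\lambda\,\Lambda_N(p),
\qquad p\ge3 .$$
\end{theorem}

{\bf Proof of Theorem~\ref{upN}.} We use the notation (\ref{defm}). A dyadic
cube $Q\subset T$ of side $2^{-s}$ has {\it generation} $s(Q)=s$, and its top
corner is denoted by $q(Q)$. The cubes of generation $s$ split into at most
$N2^{s(N-1)}$ {\it diagonals} $Q,\ Q+2^{-s}\one,\ Q+2\cdot2^{-s}\one,\dots$

Call $Q$ {\it bad} if
$$|m(Q)|>\lambda\sqrt{(s(Q)+1)|Q|}.$$
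By Lemma~\ref{subg}, the expected number of bad cubes is at most
$\sum_s2^{sN+1}e^{-\lambda^2(s+1)/2}$. This is finite for large $\lambda$ and
tends to zero. Let $I$ be the set of top corners of bad cubes, and put
$D=D^\lambda:=D[I]$. Since $m(Q)$ is $\cF_{q(Q)}$-measurable, these sets form
a localizing family.

Step 1. We estimate the complexity of $D$. Call a finite family $J$ of dyadic
cubes {\it admissible} if their top corners are distinct and pairwise
incomparable, and put $w(J):=\sum_{Q\in J}(s(Q)+1)$. Then
\begin{equation}\label{kraft}
\sum_Je^{-Nw(J)}\le\prod_Q\big(1+e^{-N(s(Q)+1)}\big)
\le\exp\Big(\sum_{s\ge0}2^{sN}e^{-N(s+1)}\Big)\le e .
\end{equation}
For each minimal element of $I$, select the largest bad cube with this top
corner. The selected cubes form a random admissible family $J^*$, which
determines $D$.

Fix a nonempty admissible $J$, put $a_Q:=\sqrt{s(Q)+1}$, and let
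$f:=\sum_{Q\in J}\pm a_Q|Q|^{-1/2}1_Q$. Let $\Pi_j$ be the set of pairs
$(Q,Q')\in J\times J$ with $Q'\subset Q$ and $s(Q')=s(Q)+j$. Each $Q'$ occurs
in at most one such pair. Each $Q$ occurs in at most $N2^{j(N-1)}$, since a
diagonal contains at most one member of $J$. By the Cauchy--Schwarz
inequality,
$$|f|_2^2\le2\sum_{j\ge0}2^{-jN/2}\sum_{\Pi_j}a_Qa_{Q'}
\le2\sqrt N\sum_{j\ge0}2^{-j/2}\,w(J)\le7\sqrt N\,w(J).$$
If all cubes of $J$ are bad, then $m(f)>\lambda w(J)$ for one of the at most
$e^{w(J)}$ choices of signs. By Lemma~\ref{subg},
$$P(J^*=J)\le\exp\Big(w(J)-\frac{\lambda^2w(J)}{14\sqrt N}\Big)
\le e^{-(N+1)w(J)}$$
for $\lambda\ge\lambda_0(N)$. With (\ref{kraft}), this gives $Ee^{w(J^*)}\le
e$, and so
\begin{equation}\label{wp}
\|w(J^*)\|_p\le Cp .
\end{equation}

Step 2. We bound the coarse part of $m(D)$ pathwise. Call $Q$ an {\it inner}
cube if $q(Q)<z$ for some $z\in D$. An inner cube lies in $D$ and is not bad,
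and its dyadic subcubes are inner. Call $Q$ a {\it boundary} cube if it is not
inner, but its bottom corner $x$ satisfies $x<z$ for some $z\in D$. The cubes
which precede a boundary cube on its diagonal are inner. Hence there are at
most $N2^{s(N-1)}$ boundary cubes of generation $s$.

For $S\ge1$, let $D^{(S)}$ be the union of the maximal inner cubes of
generation at most $S$. The cube $T$ is not inner, and the parent of a maximal
inner cube is a boundary cube. Since $N\ge3$,
\begin{equation}\label{coarse}
|m(D^{(S)})|\le C\sum_{s=1}^S2^{s(N-1)}\lambda\sqrt{s+1}\;2^{-sN/2}
\le C\lambda\sqrt S\;2^{S(N-2)/2}.
\end{equation}

Step 3. Up to a null set, $D\setminus D^{(S)}$ is covered by the boundary
cubes of generation $S$. It therefore has measure at most $N2^{-S}$, and it is
determined by $J^*$. By Lemma~\ref{index}, (\ref{kraft}) and (\ref{wp}),
\begin{equation}\label{fine}
\|m(D\setminus D^{(S)})\|_p\le C\,2^{-S/2}\sqrt p .
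\end{equation}
Choose $S\ge1$ with $2^{S(N-1)}$ comparable to $p/\log p$. Since
$\frac12-\gamma=\frac1{2N-2}$, the right-hand sides of (\ref{coarse}) and
(\ref{fine}) are both at most $C\lambda\Lambda_N(p)$. \endpf

\section{The two-parameter case, and the critical exponents}

In the first three subsections, $N=2$. All generations now contribute about
equally to the sum in (\ref{coarse}), and that argument gives only
$(\log p)^{3/2}$. To keep the cancellation between generations, we write
$m(D)$ as a flux through the boundary of $D$.

\subsection{An adapted solution of the divergence equation}

Fix once and for all a smooth probability density $\rho$ supported in
$[2,4]^2$. Define
$$k(z):=z\int_{1/2}^1t^{-3}\rho(z/t)\,dt,\qquad
\rho_s(z):=4^s\rho(2^sz),\qquad k_s(z):=2^sk(2^sz).$$
The vector field $k_s$ is smooth and supported in $2^{-s}[1,4]^2$. From
$\partial_t\big(t^{-2}\rho(z/t)\big)=-{\rm div}\big(zt^{-3}\rho(z/t)\big)$, we
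get ${\rm div}\,k_s=\rho_{s+1}-\rho_s$. The $k_s$ all have the same norm in
$L^2(\mathbb R^2)$, and no point lies in more than three of their supports.
Hence a sum of $j$ distinct $k_s$ has norm at most $C\sqrt j$.

Let $m$ be given by (\ref{defm}). For a smooth compactly supported $K$, the
field $K*m(z):=m(K(z-\cdot))$ has a smooth version, with derivatives
$(\partial^\alpha K)*m$. We always use this version. Put
$$F_s:=\sum_{r=0}^sk_r*m .$$
On $T$, the fields $\rho_0*m$, $F_0$ and $\nabla F_0$ vanish. Thus
\begin{equation}\label{div}
{\rm div}\,F_s=\rho_{s+1}*m\qquad\hbox{on }T.
\end{equation}

\begin{lemma}\label{flux}
There are absolute constants $\lambda_0\ge1$ and $c>0$ with the following
property. For every $\chi\in\cL^2$ with $|\chi|\le1$, there is an increasing
family of stopping domains $D=D^\lambda$, $\lambda\ge\lambda_0$, each taking
countably many values, such that

(i) $P(D\ne T)\le Ce^{-c\lambda^2}$;

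(ii) $|F_s(z)|\le8\lambda s$ and $|\nabla F_s(z)|\le2\lambda\,2^s\sqrt s$ for
all $z\in D$ and $s\ge1$;

(iii) for all $S\ge1$ and $p\ge2$,
$$\|m(D)\|_p\le4\,\big\|\sup_D|F_S|\big\|_p+Cp\,2^{-S/4}.$$
\end{lemma}

{\bf Proof of Lemma~\ref{flux}.} For $s\ge1$, put $s':=\lfloor7s/8\rfloor$.
For a closed dyadic square $Q\subset T$ of generation $s\ge1$, with bottom
corner $x_Q$, set
$$U_Q:=\sup_{z\in Q}\Big(2^{-s}|\nabla k_s*m(z)|
+s^{-1/2}|F_s(z)-F_{s'}(z)|\Big).$$
If $z\in Q$ and $r\le s$, the support of $k_r(z-\cdot)$ lies below
$z-2^{-s}\one\le x_Q$. So $U_Q$ is $\cF_{x_Q}$-measurable. Call $Q$ {\it bad}
if $U_Q>\lambda\sqrt s$. Let $I$ be the set of bottom corners of bad squares.
Step~1 shows that $I$ is a.s.\ finite. Then $D:=D[I]$ is a stopping domain,
and it increases with $\lambda$.

Step 1. We count the bad squares. For a smooth function $u$,
$$\sup_Q|u|\le\sum_{\alpha\in\{0,1\}^2}\frac{2^{-s|\alpha|}}{|Q|}
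\int_Q|\partial^\alpha u| .$$
Apply this to the components of the two fields in $U_Q$. The kernels which
appear are the components of
$$2^{-s(|\alpha|+1)}\partial^\alpha\nabla k_s\qquad\hbox{and}\qquad
s^{-1/2}2^{-s|\alpha|}\sum_{s'<r\le s}\partial^\alpha k_r ,$$
and their $L^2$ norms are at most $C$. Therefore
$$U_Q\le C_0\int|m(f_{Q,\theta})|\,\pi(d\theta),\qquad|f_{Q,\theta}|_2\le1 .$$
Here $\theta$ lists the field, the component, the index $\alpha$ and the
relative position of a point in $Q$. The probability measure $\pi$ does not
depend on $Q$. The function $f_{Q,\theta}$ is supported within distance
$3\cdot2^{-s'}$ of $x_Q$, distances being taken in the maximum norm.

Say that squares of generation $s$ are {\it separated} if the mutual distances
of their bottom corners exceed $6\cdot2^{-s'}$. For $j$ separated squares, the
functions $f_{Q,\theta}$ have disjoint supports. Jensen's inequality and
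Lemma~\ref{subg}, applied to each of the $2^j$ sums
$\sum_Q\pm f_{Q,\theta}$, give
$$E\exp\Big(\frac t{C_0}\sum_QU_Q\Big)\le2^je^{jt^2/2},\qquad t>0 .$$
So they are all bad with probability at most
$2^j\exp(-j\lambda^2s/(2C_0^2))$. Let $\nu_s$ be the largest cardinality of a
separated family of bad squares of generation $s$. There are at most $4^{sj}$
families of $j$ squares. Hence, for suitable $c$ and $\lambda_0$ with
$c\lambda_0^2\ge1$,
$$P(\nu_s\ge j)\le e^{-c\lambda^2sj},\qquad j\ge1,\quad\lambda\ge\lambda_0 .$$
Taking $j=1$ and summing over $s$, we see that $I$ is a.s.\ finite and that
(i) holds. Furthermore,
$$E\nu_s^p\le\sum_{j\ge1}j^pe^{-sj}\le(2p)^p\sum_{j\ge1}e^{-sj/2}
\le3(2p)^pe^{-s/2}.$$
Thus $V:=\sum_s\nu_s$ satisfies
\begin{equation}\label{V}
\|V\|_p\le6p\sum_{s\ge1}e^{-s/(2p)}\le12p^2 .
\end{equation}

Step 2. We prove (ii). On the axes, all the fields vanish. Any other point
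$z\in D$ lies, for each $s$, in a square $Q$ of generation $s$ with $x_Q<z$.
This square is not bad, so
$$|\nabla k_s*m(z)|\le\lambda2^s\sqrt s,\qquad
|F_s(z)-F_{s'}(z)|\le\lambda s .$$
Sum the first inequality over the generations $1,\dots,s$. Sum the second
along the sequence $s,s',(s')',\dots$, whose terms add up to at most $8s$.
This gives (ii).

Step 3. We round the corners of $D$. Let $\lfloor x\rfloor_s$ be obtained by
rounding each coordinate of $x$ down to a multiple of $2^{-s}$. Put
$I_s:=\{\lfloor x\rfloor_s:x\in I\}$ and $D_s:=D[I_s]$. Then
$D_s\subset D_{s+1}\subset D$, and $D_s=D$ for large $s$. If
$z\in D_{s+1}\setminus D_s$, then $z+2^{-s}\one\notin D_{s+1}$. By
(\ref{layer}),
\begin{equation}\label{thin}
|D_{s+1}\setminus D_s|\le2\cdot2^{-s}.
\end{equation}

The bottom corners of the bad squares of generation $r$ lie on the grid of
mesh $2^{-r}$, and within distance $6\cdot2^{-r'}$ of one of $\nu_r$ points.
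They contribute at most $C\nu_r(1+2^{\min(r,s)-r'})^2$ points to $I_s$. Since
$\min(r,s)-r'\le s/8+1$, we get
$$\#I_s\le C\,2^{s/4}\,V .$$
The set $I_{s+1}$ determines both $D_s$ and $D_{s+1}$. It is a subset of a
fixed grid with $4^{s+1}$ points. Give each subset $J$ of this grid the weight
$w_J:=2(s+1)\#J$. Then
$$\sum_Je^{-w_J}=\big(1+e^{-2(s+1)}\big)^{4^{s+1}}\le e .$$
By Lemma~\ref{index}, (\ref{V}) and (\ref{thin}),
\begin{equation}\label{incr}
\|m(D_{s+1}\setminus D_s)\|_p\le C\,2^{-s/2}\big(s\,2^{s/4}p^2\big)^{1/2}
\le Cp\,2^{-s/4}.
\end{equation}
Summing over $s\ge S$ gives $\|m(D)-m(D_S)\|_p\le Cp\,2^{-S/4}$.

Step 4. Let $A$ be one of the finitely many possible values of $D_S$. Set
$$u_A(y):=1_A(y)-\int\rho_{S+1}(v)\,1_A(y+v)\,dv,\qquad y\in T.$$
By the stochastic Fubini theorem and (\ref{div}),
$$m(A)=m(u_A)+\int_A{\rm div}\,F_S\,dz .$$
We have $0\le u_A\le1$, and $u_A(y)=0$ unless $y\in A$ and
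$y+2^{1-S}\one\notin A$. By (\ref{layer}), $|u_A|_2^2\le4\cdot2^{-S}$. Exactly
as in (\ref{incr}), we obtain $\|m(u_{D_S})\|_p\le Cp\,2^{-S/4}$. Up to a null
set, $D_S$ is empty or is a staircase polygon of perimeter at most $4$
contained in $D$. The divergence theorem gives
$$\Big|\int_{D_S}{\rm div}\,F_S\,dz\Big|\le4\sup_D|F_S| .$$
Together with Step~3, this proves (iii). \endpf

\subsection{Stopping domains}

\begin{theorem}\label{up2}
Let $N=2$, and let $\chi\in\cL^2$ with $|\chi|\le1$. There is a localizing
family $(D^\lambda)_{\lambda\ge\lambda_0}$ such that
$$\Big\|\int1_{D^\lambda}\chi\,dW\Big\|_p\le C\lambda\log p,\qquad p\ge3 .$$
\end{theorem}

{\bf Proof.} Apply Lemma~\ref{flux} with $S:=\lceil4\log_2p\rceil$. \endpf

\subsection{Strong martingales}

At a fixed point, $F_s$ is of order $\sqrt s$. Values of order $s$ occur only
on a small set. A general integrand, unlike a stopping domain, can be switched
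off on this set alone.

\begin{theorem}\label{upM}
Let $N=2$ and $\varepsilon>0$. There are $\varphi\in\cL^2$ and a constant
$K_\varepsilon$ such that $0\le\varphi\le1$,
$E\int_T(1-\varphi)\,dz\le\varepsilon$, and
$$\Big\|\int\varphi\,dW\Big\|_p\le K_\varepsilon\sqrt{\log p\,\log\log p},
\qquad p\ge3 .$$
\end{theorem}

{\bf Proof of Theorem~\ref{upM}.} Put $a_s:=\sqrt{s\log(s+1)}$. Fix $n\ge1$
and $\lambda\ge\lambda_0$.

Step 1. We define a $\{0,1\}$-valued process $\chi$, constant on the squares
of generation $n$, by the rule
\begin{equation}\label{rule}
\chi(y)=1\quad\Longleftrightarrow\quad
|F_s(\lfloor y\rfloor_s)|\le\lambda a_s\ \hbox{ for }s=1,\dots,n .
\end{equation}
Here $F_s$ is built from $\chi$ itself. The right-hand side involves only the
noise and the values of $\chi$ in $R_{\lfloor y\rfloor_n}$. So (\ref{rule})
defines $\chi$ by a finite recursion over the squares of generation $n$,
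ordered by the value of $\sigma$ at their bottom corners, and $\chi$ is
adapted. The kernel of $F_s$ has norm at most $C\sqrt s$. By
Lemma~\ref{subg}, there is an absolute constant $c_1>0$ such that
$$P(\chi(y)=0)\le4\sum_{s\ge1}(s+1)^{-c_1\lambda^2}.$$
Let $D$ be the stopping domain which Lemma~\ref{flux} associates with $\chi$
and $\lambda$, and put $\varphi_n:=\chi1_D$. By the last inequality and
Lemma~\ref{flux}(i), we can fix $\lambda$, independent of $n$, such that
$E\int_T(1-\varphi_n)\,dz\le\varepsilon$.

Step 2. We show that
\begin{equation}\label{half}
\sup_D|F_S|\le C\lambda a_S,\qquad1\le S\le n .
\end{equation}
Let $z\in D$, and put $B_r:=(z-2^{-r}[1,4]^2)\cap T$. If $\chi=0$ a.e.\ on
$B_r$, then $k_r*m(z)=0$. This holds a.s.\ for all $z$ simultaneously, because
$\chi$ takes finitely many values as a function on $T$ and the fields are
continuous.

If $\chi=0$ a.e.\ on each of $B_1,\dots,B_S$, then $F_S(z)=0$. Otherwise, let
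$s\le S$ be the largest index for which this fails. Then $F_S(z)=F_s(z)$.
Choose $y\in B_s$ with $\chi(y)=1$, and put $x:=\lfloor y\rfloor_s$. By
(\ref{rule}), $|F_s(x)|\le\lambda a_s$. Moreover,
$0\le z-x\le5\cdot2^{-s}\one$, so the segment from $x$ to $z$ lies in $D$. The
gradient bound in Lemma~\ref{flux}(ii) gives
$$|F_S(z)|\le|F_s(x)|+C\lambda\sqrt s\le C\lambda a_S .$$

Step 3. Let $p\ge3$ and $S:=\lceil4\log_2p\rceil$. By (\ref{half}) and
Lemma~\ref{flux}(iii),
$$\Big\|\int\varphi_n\,dW\Big\|_p\le C\lambda\sqrt{\log p\,\log\log p}
\qquad\hbox{for all }n\ge S .$$
A subsequence of $(\varphi_n)$ converges weakly in $\cL^2$ to a process
$\varphi$ with $0\le\varphi\le1$ and $E\int_T(1-\varphi)\,dz\le\varepsilon$.
The integrals converge weakly in $L^2(\Omega)$, where $\|\cdot\|_p$ is weakly
lower semicontinuous. The bound therefore passes to $\int\varphi\,dW$ for
every $p\ge3$. \endpf

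\subsection{The characterization of the critical exponents}

Let $N\ge2$ again be arbitrary. For $q>0$, let $\cO_q$ be the class of random
variables $X$ such that, for some $c>0$,
$$E\exp\big(\exp(c|X|^q)\big)<\infty\quad\hbox{if }N=2,\qquad
E\exp(c|X|^q)<\infty\quad\hbox{if }N\ge3 .$$

\begin{theorem}\label{crit}
Consider the following statements.

{\rm (i)} Some nonzero strong martingale belongs to $\cO_q$.

{\rm (ii)} The strong martingales in $\cO_q$ are dense, for the $L^2$ norm,
among all strong martingales.

{\rm (iii)} $W(D)\in\cO_q$ for some stopping domain with $P(|D|>0)>0$.

{\rm (iv)} $W(D^\lambda)\in\cO_q$ for all members of some localizing family.

\noindent If $N\ge3$, each of them is equivalent to $q<2(N-1)/(N-2)$. If $N=2$,
then {\rm (i)} and {\rm (ii)} are equivalent to $q<2$, whereas {\rm (iii)} and
{\rm (iv)} are equivalent to $q\le1$.
\end{theorem}

{\bf Proof.} For $N\ge3$, it is classical that $X\in\cO_q$ if and only if
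$\|X\|_p=O(p^{1/q})$. For $N=2$, we have $X\in\cO_q$ if and only if
$\|X\|_p=O((\log p)^{1/q})$. Indeed, put $Y:=\exp(c|X|^q)$. If $Ee^Y<\infty$,
then $\|Y\|_p=O(p)$, and we use $c|X|^q=\log Y\le\log p+Y/p$. Conversely,
$P(|X|>e\|X\|_p)\le e^{-p}$ shows that $P(Y>\sqrt p)\le e^{-p}$ for small $c$
and large $p$, so that $Ee^Y<\infty$.

The conditions on $q$ are now necessary by Theorems~\ref{lowM} and~\ref{lowD}.
They are sufficient for (i), (iii) and (iv) by Theorems~\ref{upN}, \ref{up2}
and~\ref{upM}.

It remains to prove sufficiency for (ii). The same theorems provide integrands
$\varphi_j\to1$ in $\cL^2$ such that $M^j:=\int\varphi_j\,dW\in\cO_q$. For a
box $B=(a,b]$, the variable $\int_B\varphi_j\,dW$ is a signed sum of $2^N$
conditional expectations $E[M^j|\cF_z]$. Its $L^p$ norm is thus at most
$2^N\|M^j\|_p$. Hence, for every simple process $\zeta$, the integrals
$\int\zeta\varphi_j\,dW$ belong to $\cO_q$, and they converge in $L^2$ to
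$\int\zeta\,dW$. Since the simple processes are dense in $\cL^2$, (ii)
follows. \endpf

\begin{remark}
For stopping domains, our lower and upper bounds agree up to constants. For
general strong martingales they determine the exponent, but not the slowly
varying factor. A gap of $\sqrt{\log\log p}$ remains when $N=2$, and a gap of
$(\log p)^{1/(2N-2)}$ remains when $N\ge3$. By Theorem~\ref{lowM}, some
unbounded factor is necessary in both cases.
\end{remark}

\end{document}
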